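# Splitting symmetry of giant vortices in three-dimensional Bose–Einstein condensates: scaling law and growth rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the Bogoliubov equations of a giant vortex with winding number $\kappa$ in a three-dimensional harmonic trap of any fixed aspect ratio. For all large $\kappa$ and all interaction strengths $0<g\le c\kappa^{5/2}$, we prove that the vortex is dynamically unstable and that its dominant splitting symmetry is of order $\kappa^{1/2}(1+g/\sqrt\kappa)^{-1/4}$. For $g\gtrsim\sqrt\kappa$, every symmetry from twofold up to a fixed fraction of this order has exactly one growing mode. Its complex frequency is given by a closed formula in two equilibrium quantities. For weak interactions, the dominant symmetry is asymptotic to $1.387\ldots\sqrt\kappa$.

## I. Introduction

A multiply quantized vortex in a trapped Bose–Einstein condensate tends to break up into singly quantized vortices. The breakup is driven by Bogoliubov modes with complex frequencies, and a mode with relative angular momentum $l$ produces an $l$-fold pattern [1–3]. The angular momentum of the fastest mode is therefore the basic prediction of the stability theory.

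For giant vortices, this number has been computed numerically, first in two dimensions [4] and then in three. Räbinä *et al.* [5] mapped it over finite ranges of winding number and interaction strength for an oblate, a spherical, and a prolate trap, and compared the maps with time integration. Rigorous work has established energetic instability [6] and linear instability within the planar lowest-Landau-level equation [7]. Neither result identifies the dominant symmetry.

A giant vortex is a thin ring with a sheared flow, and related systems suggest what to expect. A straight planar condensate in the Landau gauge is unstable at wavelengths comparable to its width. This was found in the lowest Landau level in Ref. [8], and by hydrodynamics, numerics, and experiment in Ref. [9]. Slender fluid tori have the analogous Papaloizou–Pringle instability [10], and Mizumachi used a large-winding reduction for focusing vortex solitons [11]. Cuomo, Komargodski, and Zhong derived the long-wave dispersion of a narrow planar giant vortex [12]. The coefficient that decides stability in their formula vanishes precisely for the harmonic trap.

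In this work, we prove a law for the three-dimensional maps of Ref. [5] on an unbounded parameter region that extends from the ideal gas into the Thomas–Fermi regime. We also settle the marginal long-wave problem of the harmonic trap. Our treatment retains the curvature of the ring and the quantum pressure, and it controls all azimuthal and axial modes.

Section II introduces the model and the estimates we need. Section III states and proves the results, and Sec. IV concludes.

## II. Theory and Method

### A. Mean-field model

In the dimensionless units of Ref. [5], the Gross–Pitaevskii equation is

$$i\partial_t\Psi=\left[-\tfrac12\nabla^2+\tfrac12(r^2+\lambda^2z^2)+g|\Psi|^2\right]\Psi,\qquad \int|\Psi|^2d^3r=1 .$$

The vortex is $\Psi=f(r,z)e^{i\kappa\phi-i\mu t}$, where $f>0$ is the unique minimizer of the energy at winding number $\kappa$. It vanishes as $r^\kappa$ on the axis and decays rapidly at infinity. We define

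$$G=\frac g{\sqrt\kappa},\qquad \Lambda=\frac{\sqrt\kappa}{(1+G)^{1/4}},\qquad P=g\int f^4d^3r,\qquad Q=g\frac{\partial\mu}{\partial g}.$$

Throughout, $\lambda>0$ is fixed and $\Lambda$ is large. The constants $c,C$, and those implied by $\lesssim$, $\asymp$, and $O$, depend only on $\lambda$. Where $G\ge G_0$ is assumed, they may also depend on $G_0$.

It is convenient to work in $L^2(dr\,dz)$ on the half-plane $r>0$. Set

$$R=(\kappa^2-\tfrac14)^{1/4},\quad x=r-R,\quad X=(x,z),\quad F=\sqrt{2\pi r}\,f,\quad \rho=gf^2,\quad \nu=\mu-R^2,$$

$$U=\tfrac12\left(\frac{R^2}r-r\right)^2,\qquad V=U+\tfrac12\lambda^2z^2,\qquad A=-\tfrac12\Delta+V+\rho-\nu,\qquad B=A+2\rho ,$$

where $\Delta=\partial_r^2+\partial_z^2$. We write $A[b]=\langle b,Ab\rangle$ and $\langle h\rangle=\int hF^2$. The stationary equation is $AF=0$, so

$$A[b]=\tfrac12\int F^2|\nabla(b/F)|^2\ge0,\qquad A[b]\ge\int(V-\nu)|b|^2,\qquad B>0. \tag{1}$$

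Also, $V\gtrsim|X|^2$ everywhere, and $V\lesssim|X|^2$ for $r\ge R/2$.

Let $\delta=\mu-\kappa-1-\lambda/2$ be the interaction shift of the chemical potential. The variational principle for the ideal gas gives $\delta\ge P$, and hence $\nu>1$. Testing $A\ge0$ on the ideal-gas state gives $\delta\le\max\rho$. At the maximum of $f$, the stationary equation gives $V+\rho\le\nu$. Thus

$$P\le\delta\le\max\rho\le\nu .$$

A trial function supported in $|X|\le(1+G)^{1/4}$ has energy $R^2+O((1+G)^{1/2})$. Since $\nu$ is at most twice the minimal energy measured from $R^2$, we have $\nu\lesssim(1+G)^{1/2}$.

Because $\langle V\rangle\le\nu$, at least half of the atoms lie in $\{V\le2\nu\}$, a ring of volume $O(R\nu)$. The bound $\rho\le\nu$ then gives $g\lesssim R\nu^2$, and the Cauchy–Schwarz inequality gives a lower bound on $P$. In summary,

$$\nu\asymp(1+G)^{1/2},\qquad P\gtrsim G/\nu,\qquad \varepsilon:=\sqrt\nu/R\asymp1/\Lambda . \tag{2}$$

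Hence $\Lambda$ measures the ratio of the radius of the ring to its width.

### B. Bogoliubov equations and stability

The Bogoliubov equations in channel $l$ are

$$\mathcal M_lu+\rho v=\omega u,\qquad \mathcal M_{-l}v+\rho u=-\omega v, \tag{3}$$

$$\mathcal M_l=-\tfrac12\left(\partial_r^2+r^{-1}\partial_r+\partial_z^2\right)+\frac{(\kappa+l)^2}{2r^2}+\tfrac12(r^2+\lambda^2z^2)+2\rho-\mu .$$

The spectrum is discrete and symmetric under complex conjugation. Channels $l$ and $-l$ have opposite spectra, so we take $l\ge0$.

Let $\gamma_l$ be the largest $\operatorname{Im}\omega$ in channel $l$, and let $\Gamma=\sup_l\gamma_l$. As in the Bogoliubov prediction of Ref. [5], a *dominant splitting symmetry* $l_{\rm dom}$ is any $l$ with $\gamma_l=\Gamma$.

For $l\le\kappa/2$, put

$$a=\sqrt{2\pi r}\,(u+v),\quad b=\sqrt{2\pi r}\,(u-v),\quad \varpi=\omega-\frac{l\kappa}{R^2},\quad q=\frac1{2r^2},\quad d=\frac{\kappa}{r^2}-\frac\kappa{R^2}.$$

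Equation (3) becomes

$$(B+l^2q)a=(\varpi-ld)b,\qquad (A+l^2q)b=(\varpi-ld)a. \tag{4}$$

We write $\eta=|l|\varepsilon$ for the scaled wave number.

### C. Estimates for a slender ring

In this subsection we assume $G\ge G_0>0$, so that $P\asymp\nu$. We first show that

$$\rho\gtrsim\nu\quad\text{on }\{V\le3\nu/4\}. \tag{5}$$

For bounded $\nu$, this follows from $\max\rho\ge P$ and Harnack's inequality [13].

For large $\nu$, center a disc of radius $c\sqrt\nu$ at the given point, with $c$ so small that $V\le7\nu/8$ on the disc. Let $\chi$ be its Dirichlet ground state. At the minimum of $F/\chi$ we have $\Delta F/F\ge\Delta\chi/\chi\ge-C/\nu$, and hence $\rho\ge\nu/16$. Since $\chi$ is largest at the center, $F$ is at least as large at the center as at that minimum. This proves (5).

Define

$$\|a\|_B^2=B[a],\qquad \|b\|_A^2=A[b]+\|b\|^2/\nu,\qquad p=1+V/\nu .$$

Let $\mathcal K=\{|X|\le L\sqrt\nu\}$, with $L$ fixed so that $V\ge2\nu$ outside $\mathcal K$.

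**Lemma.**

(i) For $t\ge1$,
$$\int|a||b|\lesssim t^{-1/2}\left(B[a]+\frac{t^2}\nu\|a\|^2\right)^{1/2}\left(A[b]+\frac{t^2}\nu\|b\|^2\right)^{1/2}.$$

(ii) If $b\perp F$, then $\|b\|^2\lesssim\nu A[b]$. For every $a$, $\|a\|_A\lesssim\|a\|_B$.

(iii) $\int_{X\notin2\mathcal K}V|b|^2\lesssim\|b\|_A^2$.

(iv) $\langle p^n\rangle\lesssim1$ for each fixed $n$.

*Proof.* (i) Let $\psi=t_0F-X\cdot\nabla F$. Applying $X\cdot\nabla$ to $AF=0$ gives

$$B\psi=\left(2t_0\rho+X\cdot\nabla V+2V+2\rho-2\nu-\rho x/r\right)F\ge(2t_0\rho+3V-2\nu)F .$$

Here we used $X\cdot\nabla V\ge V$ and $x/r<1$. By (5), a large constant $t_0$ makes $B\psi\gtrsim\nu F$. Since $B^{-1}$ preserves positivity, $\psi>0$. The ground-state substitution with $\psi$ then gives

$$B[a]\ge\int\frac{B\psi}\psi|a|^2\gtrsim\nu\int\frac F\psi|a|^2 .$$

Next write $b=FW$ and expand $\int F^2|\nabla W-tXW/\nu|^2\ge0$. After an integration by parts,

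$$\frac t\nu\int\frac\psi F|b|^2\le A[b]+\frac{t(1+t_0)}\nu\|b\|^2+\frac{t^2}{2\nu^2}\int|X|^2|b|^2 .$$

For $t\le\nu$, Eq. (1) bounds the right side by $C(A[b]+t^2\|b\|^2/\nu)$. The Cauchy–Schwarz inequality now gives (i). For $t>\nu$, (i) is immediate because $\nu/t^2\le t^{-1/2}$.

(ii) Positivity of $\psi$ implies $F(X)\le s^{-t_0}F(sX)$ for $0<s\le1$. Fix $\theta>0$ such that $\theta\mathcal K\subset\{V\le3\nu/4\}$. Integrating $\nabla W$ along rays gives

$$\int_{\mathcal K}F^2|W(X)-W(\theta X)|^2\lesssim\nu A[b].$$

By (5), $F$ is comparable to a constant on $\theta\mathcal K$, so the usual Poincaré inequality applies there. Let $W_0$ be the mean of $W$ on $\theta\mathcal K$ and put $\tilde b=b-W_0F$. The two estimates give $\int_{\mathcal K}|\tilde b|^2\lesssim\nu A[b]$. Moreover,

$$A[b]=A[\tilde b]\ge\nu\int_{X\notin\mathcal K}|\tilde b|^2-\nu\int_{\mathcal K}|\tilde b|^2 .$$

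Thus $\|\tilde b\|^2\lesssim\nu A[b]$, which proves the first claim.

For the second claim, write $a=a_0F+a^\perp$ with $a^\perp\perp F$. Then

$$P|a_0|^2\le2\int\rho|a|^2+2\nu\|a^\perp\|^2\lesssim\nu^2B[a],$$

so $\|a\|^2\lesssim\nu B[a]$.

(iii) Let $\chi$ vanish on $\mathcal K$ and equal one outside $2\mathcal K$, with $|\nabla\chi|\lesssim\nu^{-1/2}$. By (1),

$$\tfrac12\int V\chi^2|b|^2\le A[\chi b]\le2A[b]+\|b\nabla\chi\|^2 .$$

(iv) We have $A[p^{n/2}F]=\frac12\|F\nabla p^{n/2}\|^2$ and $|\nabla\ln p|^2\lesssim1+V/R^4$. For large $R$, Eq. (1) therefore gives $\langle p^{n+1}\rangle\lesssim\langle p^n\rangle$. ∎

Splitting integrals at the boundary of $2\mathcal K$, and using (i) with $t=1$ inside and (iii) and (iv) outside, we obtain

$$\int p|a||b|\lesssim\|a\|_B\|b\|_A,\qquad \int p|b|^2\lesssim\nu\|b\|_A^2,\qquad \|B^{-1}(hF)\|_B\lesssim\nu^{-1/2}\ \text{ if }|h|\le p^n. \tag{6}$$

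Finally, $\kappa/R^2=1+O(\varepsilon^4)$, and

$$\frac{R^2}{r^2}-1=-\frac{2x}R+\frac{x^2(2r+R)}{Rr^2}=-\frac{U'}{2R}+\frac{x^3(r+R)}{2Rr^3}.$$

These identities give the following bounds on the whole half-plane:

$$\begin{gathered}2R^2q=1+O(\varepsilon p),\qquad d=O(\varepsilon p),\qquad d=-\frac{2x}R+O(\varepsilon^2p),\\ d=-\frac{U'}{2R}+O(\varepsilon^3p^2),\qquad xU'=4x^2+O(\varepsilon\nu p^3).\end{gathered} \tag{7}$$

## III. Results

### A. Dominant splitting symmetries

**Theorem 1.** For every $\lambda>0$ there are constants $c,C>0$ such that, whenever $g>0$ and $\Lambda\ge C$,

$$c\Lambda\le l_{\rm dom}\le C\Lambda,\qquad c\min(G,1)\le\Gamma\le C\min(G,1).$$

The hypothesis holds for all large $\kappa$ and all $g$ up to a small multiple of $\kappa^{5/2}$. This region therefore contains no stability windows. Within it,

$$l_{\rm dom}\asymp\kappa^{1/2}\quad(g\le\sqrt\kappa),\qquad l_{\rm dom}\asymp\kappa^{5/8}g^{-1/4}\quad(g\ge\sqrt\kappa).$$

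The next two theorems give the finer structure behind this law.

**Theorem 2.** Fix $\lambda,G_0>0$. There are constants $c,C>0$ such that the following holds for $G\ge G_0$ and $\Lambda\ge C$.

(a) Channels $l=0,1$ have real spectra. Each channel $2\le l\le c\Lambda$ has exactly one eigenfrequency with positive imaginary part, namely

$$\omega_l=l-\frac{lQ}{2\kappa}+\frac{il}\kappa\sqrt{\frac{Q\left[(l^2-1)P-2Q\right]}8}+O\!\left(\frac{l^3}{\Lambda^3}\right). \tag{8}$$

Here $Q\le P$ and $Q\asymp P\asymp\nu$, so $\gamma_l\asymp l^2/\Lambda^2$.

(b) For $l\ge c\Lambda$, we have $\gamma_l\le C(\Lambda/l+\Lambda^{-2})$.

**Theorem 3.** Let $\tau=(1+\sqrt5)/2$. As $G\to0$ and $\kappa\to\infty$, at arbitrary relative rates,

$$\frac{l_{\rm dom}}{\sqrt\kappa}\to2\sqrt{\ln\tau}=1.387\ldots,\qquad \frac\Gamma{G\sqrt\lambda}\to\frac{\tau^{-5/2}}{2\sqrt2\,\pi^2}.$$

*Proof of Theorem 1 from Theorems 2 and 3.* Theorem 3 provides a $G_0$ such that the claim holds for $G\le G_0$ and large $\kappa$.

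For $G\ge G_0$, Theorem 2(a) with $l=\lfloor c\Lambda\rfloor$ gives $\Gamma\gtrsim1$, and parts (a) and (b) together give $\Gamma\lesssim1$. By (a), channels with sufficiently small $l/\Lambda$ grow more slowly than $\Gamma/2$. By (b), so do channels with sufficiently large $l/\Lambda$. The supremum is therefore attained, and only at $l\asymp\Lambda$. ∎

### B. Long waves: proof of Theorem 2(a)

**Reduction to a scalar equation.** Allow $\varpi$ and $l$ to be complex. Use the norm $(\|a\|_B^2+\|b\|_A^2)^{1/2}$ on pairs $(a,b)$. By (6) and (7), the form associated with (4) differs from $B\oplus A$ by $O(|\varpi|+\eta+\eta^2)$. By part (ii) of the Lemma, $B\oplus A$ is coercive on the subspace $b\perp F$.

Put $b=F+b^\perp$ with $b^\perp\perp F$. For $|\varpi|,\eta\le c_1$, the first equation in (4) and the projection of the second onto $F^\perp$ determine $(a,b^\perp)$ uniquely. The remaining equation is

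$$T(\varpi,l):=\langle F,\,l^2qb+(ld-\varpi)a\rangle=0 .$$

For integer $l$, its roots are exactly the eigenvalues in this disc.

The function $T$ is analytic and is real for real arguments. It is $O(1/\nu)$ because $\|F\|_A^2=1/\nu$. The substitution $a\to-a$ shows that $T(-\varpi,-l)=T(\varpi,l)$, and $T(0,0)=0$. Cauchy's estimates on a smaller polydisc give

$$T=-\alpha\varpi^2+2\beta l\varpi+t_2l^2+t_4l^4+\nu^{-1}O\left(|\varpi|\eta^3+|\varpi|^2\eta^2+|\varpi|^4+\eta^6\right). \tag{9}$$

To first order, $a=B^{-1}(\varpi-ld)F$. With $a_1=B^{-1}(dF)$, this gives

$$\alpha=\langle F,B^{-1}F\rangle,\qquad \beta=\langle F,a_1\rangle .$$

At $\varpi=0$, eliminating $a$ leaves the operator

$$A+l^2(q-dB^{-1}d)+l^4dB^{-1}qB^{-1}d+\cdots$$

acting on $b$. Therefore

$$t_4=\langle a_1,qa_1\rangle-\langle h,A^{-1}h\rangle,\qquad h=qF-da_1,$$

where $A^{-1}$ is the inverse on $F^\perp$, extended by zero on $F$.

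**The coefficients.** We use four exact consequences of $AF=0$:

$$\begin{gathered}BF=2\rho F,\qquad BF_r=-U'F+\rho F/r,\qquad A(x^2F)=-F-2xF_r,\\ \|F_r\|^2=\langle xU'\rangle-\tfrac12\langle\rho(1+x/r)\rangle .\end{gathered} \tag{10}$$

The last follows by pairing $AF=0$ with $xF_r+F/2$.

Since $B>0$, the implicit function theorem shows that the vortex is differentiable in $g$. Differentiation gives $Bg\partial_gF=(Q-\rho)F$, with $\partial_gF\perp F$. Pairing with $B^{-1}F$ yields

$$\alpha=\frac1{2Q}.$$

The Cauchy–Schwarz inequality gives $1\le\alpha B[F]=2\alpha P$, so $Q\le P$. Equation (6) gives $\alpha\lesssim1/\nu$, so $Q\asymp\nu$.

By (6), (7), and the first two identities in (10),

$$a_1=\frac{F_r}{2R}-\frac F{4R^2}+a',\qquad \|a'\|_B\lesssim\frac{\varepsilon^3}{\sqrt\nu}.$$

Since $\langle F,F_r\rangle=0$, it follows that

$$\beta=-\frac1{4R^2}+O(\varepsilon^3/\nu).$$

We also have $\|a_1\|_B\lesssim\varepsilon/\sqrt\nu$ and $\|a_1-F_r/2R\|_B\lesssim\varepsilon^2/\sqrt\nu$. Using (6), (7), and (10) again,

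$$\langle a_1,qa_1\rangle=\frac{\|F_r\|^2}{8R^4}+O(\varepsilon^5/\nu),\qquad h=-\frac{A(x^2F)}{2R^2}+h'.$$

In the norm dual to $\|\cdot\|_A$, $h$ is $O(\varepsilon^2/\sqrt\nu)$ and $h'$ is $O(\varepsilon^3/\sqrt\nu)$. Equation (1) gives $A[x^2F]=2\langle x^2\rangle$. The last identity in (10) then yields

$$t_4=\frac{\|F_r\|^2-4\langle x^2\rangle}{8R^4}+O(\varepsilon^5/\nu)=-\frac P{16R^4}+O(\varepsilon^5/\nu).$$

The coefficient $t_2$ involves a delicate cancellation, but the center-of-mass (Kohn) mode determines it. Equation (3) has the exact solution

$$l=1,\qquad\omega=1,\qquad u+v=-\partial_rf,\qquad u-v=(r+\kappa/r)f .$$

For this solution, $\eta=\varepsilon$ and $\varpi=O(\varepsilon^4)$. Substituting into (9) gives

$$t_2+t_4=O(\varepsilon^6/\nu).$$

**The unstable root.** For $l\ge2$ and $|\varpi|\lesssim\eta^2$, the preceding formulas combine into

$$-2QT=\varpi^2+\frac{Ql}{R^2}\varpi+\frac{QP\,l^2(l^2-1)}{8R^4}+O(\eta^5). \tag{11}$$

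The quadratic polynomial has roots

$$-\frac{Ql}{2R^2}\pm\frac{il}{R^2}\sqrt{\frac{Q[(l^2-1)P-2Q]}8}.$$

We have $(l^2-1)P-2Q\ge(l^2-3)P\ge l^2P/4$. Both the moduli and the separation of these roots are thus of order $\eta^2$. For small $\eta$, Rouché's theorem places a zero of $T$ within $O(\eta^3)$ of each root. Since $\kappa/R^2=1+O(\varepsilon^4)$, this proves (8).

**No other unstable roots.** Pair the equations in (4) with $a$ and $b$, respectively, and add:

$$B[a]+A[b]+l^2\int q(|a|^2+|b|^2)+2l\operatorname{Re}\langle a,db\rangle=2\varpi\operatorname{Re}\langle a,b\rangle .$$

For nonreal $\varpi$, both sides must vanish. This is impossible for $l=0$, since it would force $a=0$, $b\propto F$, and $\varpi=0$.

For $l\ge1$, Eqs. (6) and (7) give $\|a\|_B^2+A[b]\lesssim\eta^2\|b\|_A^2$. For small $\eta$, we may therefore normalize $b=F+b^\perp$, and

$$\|a\|_B+\|b^\perp\|_A\lesssim\eta/\sqrt\nu .$$

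Pairing the first equation in (4) with $B^{-1}F$ gives $\varpi[\alpha+O(\eta/\nu)]=O(\eta/\nu)$. Every nonreal eigenvalue thus satisfies $|\varpi|\lesssim\eta$.

On the other hand, $T=-\alpha\varpi^2+\nu^{-1}O(|\varpi|^4+\eta)$. By Rouché's theorem, $T$ has exactly two zeros in a small fixed disc once $\eta$ is small. For $l\ge2$, they are the two found above. For $l=1$, one is the real Kohn root, so the other is real as well. ∎

### C. Short waves: proof of Theorem 2(b)

Let $\gamma=\operatorname{Im}\omega>0$. We treat two ranges of $l$, separated at $c_0R^2$, where $c_0<1/2$ is a small constant chosen below.

**The range $c\Lambda\le l\le c_0R^2$.** The idea is that growth requires a flux through the corotation radius, where part (i) of the Lemma forces the mode to be small.

By (1), $A\ge(l^2/R^4)(V-\nu)$. Considering $r\le2R$ and $r\ge2R$ separately gives

$$A+l^2q\ge\frac{l^2}{16R^2}=\frac{\eta^2}{16\nu}. \tag{12}$$

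Introduce the densities

$$\mathcal E=\tfrac12F^2\left(|\nabla(a/F)|^2+|\nabla(b/F)|^2\right)+l^2q(|a|^2+|b|^2)+2\rho|a|^2,$$

$$J=F\left[\bar a\,\partial_r(a/F)+\bar b\,\partial_r(b/F)\right],\qquad S=2\operatorname{Re}(\bar ab).$$

They satisfy $|J|\le(r/l)\mathcal E$. For any bounded real Lipschitz function $\chi(r)$, pairing (4) with $\chi a$ and $\chi b$ gives

$$\int\chi\mathcal E+\tfrac12\int\chi'J=\int\chi\,(\varpi-ld)\,S. \tag{13}$$

Define

$$y(r)=\operatorname{Re}\varpi-l\,d(\max\{r,R/2\}),\qquad Y=\sqrt{y^2+30^2},\qquad I_j=\int Y^{-j}\mathcal E\quad(j=1,3).$$

Then $|y'|\le9l/r$, so $|(Y^{-j})'|\le\frac l{2r}Y^{-j}$. By this bound and (12),

$$B[Y^{-j/2}a]+A[Y^{-j/2}b]+\frac{\eta^2}\nu\left(\|Y^{-j/2}a\|^2+\|Y^{-j/2}b\|^2\right)\lesssim I_j . \tag{14}$$

Take the real part of (13) with $\chi=Y^{-j}$. The flux term is at most $I_j/4$ in absolute value.

The difference between $\operatorname{Re}\varpi-ld$ and $y$ is supported in $r\le R/2$, where it is $O(lV/R^2)$. By (14) and part (iii) of the Lemma, it contributes $O(l/R^2)I_j$. We choose $c_0$ so that this is also at most $I_j/4$. Hence

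$$I_j\le2\int Y^{-j}yS,\qquad j=1,3. \tag{15}$$

Next take the imaginary part of (13) with $\chi=y/Y$, for which $\chi'=30^2y'/Y^3$. Together with (15) for $j=1$, it gives

$$\gamma I_1\lesssim I_3 .$$

Finally, use (15) for $j=3$, the bound (14), and part (i) of the Lemma with $t=\max(\eta,1)\asymp\eta$:

$$I_3\le4\int|Y^{-3/2}a|\,|Y^{-1/2}b|\lesssim\eta^{-1/2}\sqrt{I_3I_1}.$$

Thus $I_3\lesssim I_1/\eta$, and $\gamma\lesssim1/\eta\asymp\Lambda/l$.

**The range $l\ge c_0R^2$.** We return to Eq. (3) and the measure $d^3r$. Write

$$\mathcal M_{\pm l}\mp l=H_{\kappa\pm l}+2\rho-(\mu-\kappa),$$

$$H_m=-\tfrac12(\partial_r^2+r^{-1}\partial_r+\partial_z^2)+\tfrac12\left(\frac mr-r\right)^2+\tfrac12\lambda^2z^2 .$$

Pair the equations in (3) with $u$ and $v$ and add. For nonreal $\omega$, the imaginary part allows the normalization $\|u\|=\|v\|=1$. The terms containing $\rho$ have a nonnegative sum, so the real part gives

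$$H_{\kappa+l}[u]+H_{\kappa-l}[v]\le2(\mu-\kappa)\le2\nu. \tag{16}$$

For a small constant $c_2$, the potential of $H_{\kappa+l}$ is $\gtrsim R^2$ on $r\le(1+c_2)R$. Likewise, the potential of $H_{\kappa-l}$ is $\gtrsim R^2$ on $r\ge(1-c_2)R$. By (16), $u$ and $v$ have mass $O(\varepsilon^2)$ in these respective regions.

Let $\chi(r)$ rise linearly from $-1$ to $1$ across $|r-R|\le c_2R$ and be constant on either side. Pairing (3) with $\chi u$ and $\chi v$ gives

$$\gamma\int\chi(|u|^2-|v|^2)=\tfrac12\operatorname{Im}\int\chi'(\bar u\,\partial_ru+\bar v\,\partial_rv).$$

The integral on the left is $2+O(\varepsilon^2)$. By (16), the right side is $O(R^{-1}\varepsilon\sqrt\nu)=O(\varepsilon^2)$. Hence $\gamma\lesssim\Lambda^{-2}$. ∎

### D. Weak interactions: proof of Theorem 3

Let $G$ be small, so that $\nu\asymp1$, and continue to use the measure $d^3r$. Put $K_m=H_m-1-\lambda/2$. For $m\ge0$, its kernel is spanned by the normalized function $\varphi_m\propto r^me^{-(r^2+\lambda z^2)/2}$, and the rest of its spectrum is at least $\min(2,\lambda)$. For $m<0$, we have $K_m\ge2$.

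**The density.** The maximum of $f$ lies within a bounded distance of the circle $X=0$. The local elliptic estimate [13] and the normalization give $f\lesssim R^{-1/2}$. Thus $\rho\lesssim G$, and $\delta\asymp G$ by (2).

The equation $K_\kappa f=(\delta-\rho)f$ and the spectral gap give $\|f-\varphi_\kappa\|\lesssim G$. Furthermore, $K_\kappa(f-\varphi_\kappa)=O(GR^{-1/2})$ pointwise. This implies

$$\|f-\varphi_\kappa\|_\infty\lesssim GR^{-1/2}.$$

Indeed, if the maximum of $|f-\varphi_\kappa|$ lies where the potential of $K_\kappa$ exceeds one, the bound follows from the maximum principle. Otherwise it follows from the local estimate. Consequently,

$$\rho=g\varphi_\kappa^2+O(G^2),\qquad \delta=\delta_1+O(G^2),\qquad \delta_1=g\int\varphi_\kappa^4 ,$$

uniformly in space and in large $\kappa$. Stirling's formula gives $\delta_1\sim G\sqrt\lambda/(2\sqrt2\,\pi^2)$ as $\kappa\to\infty$.

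**The spectrum.** For a nonreal eigenvalue, (16) becomes $K_{\kappa+l}[u]+K_{\kappa-l}[v]\le2\delta$. This excludes $l>\kappa$. Together with (3), it also gives $|\omega-l|\lesssim G$.

For $l\le\kappa$, the operator whose eigenvalues are $\omega-l$ is $\operatorname{diag}(K_{\kappa+l},-K_{\kappa-l})$ plus a perturbation of norm $O(G)$. Eliminating the complement of the two-dimensional kernel leaves the matrix

$$\delta_1\begin{pmatrix}2s_+-1&s_0\\-s_0&1-2s_-\end{pmatrix}+O(G^2).$$

The error is analytic in $\omega$ and uniform in $l$ and $\kappa$. The overlap integrals are

$$s_+=\prod_{j=1}^l\frac{2\kappa+j}{2\kappa+2j},\qquad s_-=\prod_{j=0}^{l-1}\frac{2\kappa-2j}{2\kappa-j},\qquad s_0^2=\prod_{j=1}^l\frac{\kappa-j+1}{\kappa+j}.$$

The leading matrix is the lowest-Landau-level linearization of Ref. [7]. The error changes the characteristic determinant by $O(G^3)$, so Rouché's theorem gives

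$$\gamma_l=\delta_1\left[s_0^2-(s_++s_--1)^2\right]_+^{1/2}+O(G^{3/2}), \tag{17}$$

where $[\,\cdot\,]_+$ denotes the positive part.

Put $s=e^{-l^2/4\kappa}$. As $\kappa\to\infty$, we have $s_\pm-s\to0$ and $s_0-s^2\to0$, uniformly for bounded $l/\sqrt\kappa$. For larger $l$, the bracket in (17) is at most $s_0^2$, which decreases with $l$. Hence

$$\sup_{l\ge0}\left|\frac{\gamma_l}{\delta_1}-\left[(1-s)^2(s^2+2s-1)\right]_+^{1/2}\right|\to0 .$$

The polynomial in brackets has derivative $-4(1-s)(s^2+s-1)$. Its unique maximum on $[0,1]$ is at $s=1/\tau$, where it equals $\tau^{-5}$. This proves both limits. ∎

The limiting curve is the straight-strip dispersion of Refs. [8,9], whose maximum lies at $0.98$ inverse magnetic lengths. Theorem 3 shows that it governs the full three-dimensional vortex, uniformly over all channels.

As a check on the independent calculation in Sec. III B, take $l=2$ in (17). The bracket equals $1/(2\kappa^2)+O(\kappa^{-3})$. This agrees with (8) evaluated at the weak-coupling values $P=Q=\delta_1$.

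## IV. Conclusion

We have determined the order of the dominant splitting symmetry of a giant vortex for every fixed aspect ratio and all $0<g\le c\kappa^{5/2}$. It is the ratio of the radius of the ring to its width. For $g\gtrsim\sqrt\kappa$, Eq. (8) gives the unstable frequencies of all low symmetries from the stationary state alone.

As an illustration, inserting the Thomas–Fermi values $\nu=\sqrt{\lambda G}/\pi$, $P=2\nu/3$, and $Q=\nu/2$ into (8) gives

$$\gamma_l\approx\frac l{\pi\kappa^{5/4}}\sqrt{\frac{\lambda g\,(2l^2-5)}{48}},\qquad 2\le l\ll\Lambda .$$

In this approximation, $g$ and $\lambda$ enter only through their product. This is consistent with the displacement of the maps in Ref. [5] toward larger $g$ as $\lambda$ decreases.

Our results concern the Bogoliubov spectrum and do not describe the late nonlinear evolution. We have not computed the constants in Theorems 1 and 2, and we do not claim that they are uniform as $\lambda\to0$. Thick rings with $g\gtrsim\kappa^{5/2}$ lie outside the theorems.
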